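\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\let\al\alpha \let\ep\epsilon \let\la\lambda \let\pa\partial
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}
\newcommand{\va}{\mathbf a}\newcommand{\vv}{\mathbf v}\newcommand{\vw}{\mathbf w}
\newcommand{\vf}{\mathbf f}\newcommand{\vg}{\mathbf g}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

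\begin{document}

\title[Optimal space-time estimates in flowing plasma]{Optimal space-time estimates for linear damping in flowing plasma with sheared magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ideal MHD system on $\T^2$, linearized at a shear flow $u(y)$ with a parallel magnetic field $b(y)$. Liu, Masmoudi, Zhai and Zhao obtained a space-time damping estimate for potentials in $H^3$, assuming that $|u|<b$ and that $u\pm b$ have non-degenerate critical points. We find all smooth equilibria and all spaces $H^s$ for which this estimate is true. It holds if and only if $b$ has no zero, the linear evolution is bounded in energy, and the critical points of $u\pm b$ have order at most $\min\{4,2s\}$. The dependence on the wave number is sharp. We also show that short waves are always stable when $b$ has no zero, however fast the flow is, and we characterize damping for stable Lipschitz equilibria.
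\end{abstract}

\maketitle

\section{Introduction}

In a sheared plasma, Alfv\'en waves on neighboring field lines travel at different speeds. The resulting phase mixing can damp the transverse motion without any dissipation. We ask exactly when this damping is square integrable in time, and how much regularity it costs.

\subsection{The linearized MHD system}
Take the steady velocity $(u(y),0)$ and magnetic field $(b(y),0)$ on $\T^2$. In the linear approximation, divergence-free perturbations $U,H$ obey
\begin{equation}\label{mhd}
\begin{cases}
\pa_tU+u\pa_xU-b\pa_xH+(u'U_2-b'H_2)e_1+\nabla P=0,\\
\pa_tH+u\pa_xH-b\pa_xU+(b'U_2-u'H_2)e_1=0.
\end{cases}
\end{equation}
On the Fourier mode $e^{i\al x}$, $\al\in\mathbb Z\setminus\{0\}$, write $\widehat U=(\psi',-i\al\psi)$, $\widehat H=(\phi',-i\al\phi)$ and $\widehat P=q$. Then $X=(\psi,\phi)$ solves $\pa_tX=-i\al M_\al X$, $X(0)=X_0$, where
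\begin{equation}\label{M}
M_\al X=(u\psi-b\phi+\al^{-2}q',\ u\phi-b\psi),\qquad (\al^2-\pa_y^2)q=2\al^2(u'\psi-b'\phi).
\end{equation}

Damping by phase mixing goes back to Tataronis and Grossmann \cite{TG}. Ren and Zhao \cite{RZ} proved it for $u=0$ and a positive monotone $b$. When $b$ changes sign, magnetic islands may be created \cite{ZZZ} or destroyed \cite{RWZ}. Recently Li \cite{Li} obtained stability, sharp rates and scattering on $\T\times\R$ for a constant field and a monotone flow with slowly varying shear rate.

The closest work to ours is that of Liu, Masmoudi, Zhai and Zhao \cite[Theorem 1.1]{LMZZ}. They assume that $u,b\in C^3$ satisfy the Stern condition $|u|<b$ and that the critical points of $u\pm b$ are non-degenerate. They prove
\begin{equation}\label{ST}
\|X\|_{H^1_t(\R;L^2_y)}\le C_\al\|X_0\|_{H^s}
\end{equation}
with $s=3$, and deduce that $(\widehat U_2,\widehat H_2)\to0$ in $L^2_y$.

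\medskip\noindent{\bf Notations.} We set $Z_\pm=u\pm b$, $\|f\|=\|f\|_{L^2(\T)}$ and $\|f\|_s=\|(\al^2-\pa_y^2)^{s/2}f\|$. Thus $\|X\|_1=\|(\widehat U,\widehat H)\|$ is the energy norm. We call $\al$ \emph{stable} if
\[
S_\al:=\sup\{\|X(t)\|_1:\ t\in\R,\ \|X_0\|_1=1\}<\infty .
\]
The \emph{order} $n$ of the equilibrium is the least integer such that $\sum_{k=1}^n|Z_\pm^{(k)}|>0$ on $\T$ for both signs, and $n=\infty$ if there is none. Always $n\ge2$, and $n=2$ means that all critical points are non-degenerate. Unless stated otherwise, the constants in $\lesssim$ and $\sim$ depend only on $u$ and $b$.

\subsection{Vertical damping and stability}
The main result determines the exact range of \eqref{ST}.

\begin{theorem}[Space-time estimate]\label{thm1}
Let $u,b\in C^\infty(\T)$ be real, $\al\neq0$ and $s\ge0$. The following are equivalent.
\begin{itemize}
\item[(a)] There is $C_\al$ such that \eqref{ST} holds for all smooth $X_0$.
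\item[(b)] The field $b$ has no zero, $\al$ is stable, and $n\le\min\{4,2s\}$.
\end{itemize}
In this case, for all $X_0\in H^{n/2}$,
\begin{equation}\label{sharp}
|\al|\,\|X\|_{L^2_tL^2_y}^2+|\al|^{-1}\|\pa_tX\|_{L^2_tL^2_y}^2\le C\|X_0\|_{n/2}^2,
\end{equation}
where $C$ depends only on $u$, $b$ and an upper bound for $S_\al$. Moreover, there is $X_0\ne0$ with $|\al|\,\|X\|^2_{L^2_tL^2_y}\gtrsim\|X_0\|_{n/2}^2$. To deduce \eqref{sharp} from {\rm(b)}, it suffices that $u,b\in C^n$.
\end{theorem}

No assumption on embedded eigenvalues appears in (b). The next theorem shows that stability can fail for only finitely many wave numbers.

\begin{theorem}[Stability]\label{thm2}
Let $u,b$ be Lipschitz, and let $b$ have no zero.
\begin{enumerate}
\item There is $\al_0$ such that $\sup_{|\al|\ge\al_0}S_\al<\infty$.
\item If $|u-c_0|<|b|$ for some constant $c_0$, then $\sup_{\al\ne0}S_\al<\infty$.
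\item The same is true if $|u-c_0|\le|b|$, provided that $u,b\in C^n$ have finite order $n$.
\end{enumerate}
\end{theorem}

Summing over $\al$ and using the group property, we obtain the following.

\begin{corollary}\label{cor}
Let $u,b\in C^n$ have order $n\le4$, let $b$ have no zero, and let $|u-c_0|\le|b|$. Solutions of \eqref{mhd} with zero average in $x$ satisfy $\|(U,H)(t)\|_{L^2}\sim\|(U_0,H_0)\|_{L^2}$ and
\[
\big\||\pa_x|^{-1/2}(U_2,H_2)\big\|_{L^2(\R\times\T^2)}\lesssim\|(U_0,H_0)\|_{H^{n/2-1}(\T^2)} .
\]
Without the hypothesis $|u-c_0|\le|b|$, this remains true for data with wave numbers $|\al|\ge\al_0$.
\end{corollary}

\begin{remark}
Under the hypotheses of \cite{LMZZ} we have $n=2$. Their estimate therefore holds for all data of finite energy, two derivatives below $H^3$, and in no larger Sobolev space. Theorem \ref{thm2}(2) also answers the question in \cite[Remark 1.4]{LMZZ} on energy bounds for non-constant $u$.
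\end{remark}

\begin{remark}
Long waves need not be stable. The Euler flow $u=\sin ky$ has a non-real isolated eigenvalue for suitable $k$ and $\al$ \cite{FSV}, and such an eigenvalue persists for small constant $b$. We do not give an explicit test for the finitely many wave numbers left open by Theorem \ref{thm2}.
\end{remark}

If one asks only for convergence to zero, no condition on the order is needed.

\begin{theorem}[Vertical damping]\label{thm3}
Let $u,b$ be Lipschitz, let $b$ have no zero, and let $\al$ be stable. Then the pressure satisfies $|\al|\,\|q\|^2_{L^2_tL^2_y}\le C\|X_0\|_1^2$, with $C$ as in \eqref{sharp}. Furthermore,
\[
\lim_{t\to\infty}\|(\widehat U_2,\widehat H_2)(t)\|=0\quad\text{for all }X_0\in H^1
\]
if and only if neither $u+b$ nor $u-b$ is constant on an interval.
\end{theorem}

It is instructive to compare with the toy model of \cite{LMZZ}, in which $U_1\mp H_1$ are simply transported with speeds $Z_\pm$. That model has undamped solutions as soon as a level set of $Z_\pm$ has positive measure. By Theorem \ref{thm3}, the full system is still damped if the level sets have empty interior.

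\begin{remark}
The table summarizes the comparison.
\begin{center}\small
\begin{tabular}{|l|c|c|c|}\hline
 & \cite{LMZZ} & Estimate \eqref{ST}, here & Damping, here\\\hline
Flow & $|u|<b$ & $b\ne0$, $\al$ stable & $b\neq0$, $\al$ stable\\\hline
Critical points & $n=2$ & $n\le4$ & no flat interval\\\hline
Data & $H^3$ & $H^{n/2}$ & $H^1$\\\hline
Dependence on $\al$ & not tracked & sharp & \\\hline
\end{tabular}
\end{center}
\end{remark}

\subsection{Outline of the paper}
Section 2 rewrites the system in terms of the displacement. Section 3 proves two estimates for approximate eigenfunctions, which are uniform in $\al$ and use no stability assumption. They are the main new tool. Section 4 treats stability, and Section 5 converts the estimates into damping by means of Kato's theory of smooth operators. Self-adjoint spectral theory was applied to inviscid damping for the Euler equations in \cite{GNRS,LX}. Two ODE lemmas are proved in the appendix.

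\section{The displacement and the Sturmian equation}

Since $M=M_\al$ is even in $\al$, we take $\al\ge1$. We use the time $\tau=\al t$, so that $X(\tau)=e^{-i\tau M}X_0$. Complex conjugation commutes with $M$ and so reverses time. The variables $z_\pm=\psi\mp\phi$ satisfy
\begin{equation}\label{els}
i\pa_\tau z_\pm=Z_\pm z_\pm+\al^{-2}q',\qquad(\al^2-\pa_y^2)q=\al^2(Z_+'z_++Z_-'z_-).
\end{equation}
As $\|q\|_2\lesssim\al^2\|X\|$, the operator $M$ is bounded for $\|\cdot\|$ and for $\|\cdot\|_1$, uniformly in $\al$. We let it act on $H^1\times H^1$ and put $\Lambda=1+\sup_\al\|M_\al\|$. By \eqref{els} it is a compact perturbation of multiplication by $Z_\pm$, so its non-real spectrum consists of eigenvalues.

From now on $b>0$, except where we prove that $b$ cannot vanish. The case $b<0$ follows by changing the signs of $b$ and $\phi$. To each $X$ we attach the linear expressions
\[
\xi=\frac\phi b,\qquad \va=(\xi',\al\xi),\qquad \vv=(\psi'-u'\xi,\al\psi),\qquad \vw_\pm=\va\mp\frac{\vv}b,\qquad \vf=\Big(q,\frac{q'}\al\Big),
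\]
and we write $\va(Y)$, etc., when the argument is not $X$. Up to constant factors, $\va$ is the Lagrangian displacement of Frieman and Rotenberg \cite{FR} and $\vv$ is its material derivative. For constant $b$, $\vv$ is the corrected velocity used in \cite{Li}. We have
\begin{equation}\label{basic}
\|\vw_+\|+\|\vw_-\|\sim\|X\|_1,\qquad\|\vf\|\lesssim\al^{-1}\|X\|_1,\qquad\vf\cdot\overline{\va(Y)}=\big(q\,\overline{\xi(Y)}\big)' .
\end{equation}
From \eqref{M} we get $\xi(MX)=u\xi-\psi$. Differentiating, and using the equation for $q$, gives
\begin{equation}\label{diag}
\va(MX)=u\va-\vv,\qquad\vv(MX)=u\vv-b^2\va+\vf,\qquad\vw_\pm(MX)=Z_\pm\vw_\pm\mp\vf/b .
\end{equation}

Let $R=(M-c)X$ and $p_c=b^2-(u-c)^2=-(Z_+-c)(Z_--c)$. Eliminating $\vv$ in \eqref{diag}, we find
\begin{equation}\label{sys}
p_c\va=\vf+\vg,\qquad\vg=-\vv(R)-(u-c)\va(R),\qquad\psi=(u-c)\xi-\xi(R).
\end{equation}
In particular, if $R=\cJ F:=((\pa_y^2-\al^2)^{-1}F,0)$, then $\psi=(u-c)\xi$ and $\xi$ solves the Sturmian equation
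\begin{equation}\label{sturm}
L_c\xi:=-(p_c\xi')'+\al^2p_c\xi=F .
\end{equation}

We use three Hermitian forms. For a Lipschitz function $\vartheta$ with $|u-\vartheta|<b$, set
\begin{gather*}
\cA(X,Y)=\sum_\pm\int b\,\vw_\pm\cdot\overline{\vw_\pm(Y)},\qquad
\cN(X,Y)=\sum_\pm\pm\int b(Z_\pm-\vartheta)\,\vw_\pm\cdot\overline{\vw_\pm(Y)},\\
[X,Y]=\sum_\pm\pm\int b\,\vw_\pm\cdot\overline{\vw_\pm(Y)}=-2\int\big(\vv\cdot\overline{\va(Y)}+\va\cdot\overline{\vv(Y)}\big).
\end{gather*}
The first is a wave action in the sense of \cite{AM}. The second is the energy in a frame of local speed $\vartheta$. Both are equivalent to $\|X\|_1^2$.

\begin{lemma}\label{forms}
We have $[MX,Y]=[X,MY]$ and $\|X\|_1\sim\sup_{\|Y\|_1=1}|[X,Y]|$. Moreover,
\begin{equation}\label{flux}
\im\cA(MX,X)=-\im\int\vf\cdot\overline{(\vw_+-\vw_-)},\qquad\im\cN(MX,X)=-2\im\int\vartheta'q\bar\xi .
\end{equation}
If $u,b\in C^2$, then
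\begin{equation}\label{pair}
|[X,Y]|\lesssim\int\big(|X''|+\al|X'|+\al^2|X|\big)|Y| .
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{diag} in each form. The terms without $\vf$ are Hermitian. In $[MX,Y]$ the remaining term is $-2\int\vf\cdot\overline{\va(Y)}=0$. In $\cA(MX,X)$ it is the one displayed in \eqref{flux}. In $\cN(MX,X)$ it is
\[
-2\int\vf\cdot\overline{(\va(MX)-\vartheta\va)}=2\int\vartheta(q\bar\xi)' .
\]
The choices $Y=(\xi,0)$ and $Y=(0,b\psi)$ give $[X,Y]=-2\|\xi\|_1^2$ and $[X,Y]=-2\|\psi\|_1^2+O(\|\xi\|_1\|\psi\|_1)$, respectively. This proves the norm equivalence. One integration by parts gives \eqref{pair}.
\end{proof}

\section{Uniform estimates for the Sturmian equation}

In this section $\la$ is real and $p=p_\la$. We prove two propositions. The first holds for every Lipschitz equilibrium with $b>0$.

\begin{proposition}\label{press}
For all $X\in H^1$ and $\la\in\R$, we have $\|q\|^2\lesssim\|X\|_1\|(M-\la)X\|_1$.
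\end{proposition}

For the second, let $u,b\in C^n$ have finite order $n$. Let $\cC_\pm$ be the finite set of critical points of $Z_\pm$, and put
\begin{gather*}
\cC=\cC_+\cup\cC_-,\qquad \cV=Z_+(\cC_+)\cup Z_-(\cC_-),\\
d=\dist(\cdot,\cC),\qquad d_\pm=\dist(\cdot,\cC_\pm),\qquad r_\pm=\min\{d_\pm,\al^{-1}\}.
\end{gather*}
For $|\la|\le\Lambda$ and $0<\ep\le1$ define
\[
\delta=(\ep+\dist(\la,\cV))^{1/n},\qquad\rho=\min\{\al^{-1},\delta+d\},\qquad m=\ep+\min_\pm\big(|Z_\pm-\la|+r_\pm|Z_\pm'|\big).
\]
Length scales like $\rho$ are used for the Rayleigh equation in \cite{BCJ,IIJ}.

\begin{proposition}\label{key}
Let $\xi,q\in H^1(\T)$ and $\vg=(g_1,g_2)$, $F\in L^2(\T)$ be any functions such that
\begin{equation}\label{sysF}
p\xi'=q+g_1,\qquad\al^2p\xi=q'+\al g_2+F .
\end{equation}
Then
\[
\int\rho^{n-2}|\xi|^2+\int\frac{|q|^2}m\lesssim\cE:=\ep\|\xi\|_1^2+\ep^{-1}\|\vg\|^2+\int\rho^{2-n}|F|^2 .
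\]
\end{proposition}

\subsection{Proof of Proposition \ref{press}}
Since $M$ is real, we may take $X$ real with $\|X\|_1=1$. Given $\ep>\|(M-\la)X\|_1$, we must show $\|q\|^2\lesssim\ep$. If $\al\ep\ge1$, this follows from \eqref{basic}. Otherwise $|\la|\le\Lambda$, so $p$ is bounded in $W^{1,\infty}$, and \eqref{sys} holds with $\|\vg\|\lesssim\ep$.

Suppose $|p(y_1)|\le\ep$. On $I=[y_1,y_1+\ep]$ we have $|p|\lesssim\ep$, hence $\|\vf\|_{L^2(I)}\lesssim\ep$ and
\[
|q(y_1)|^2\lesssim\ep^{-1}\|q\|^2_{L^2(I)}+\ep\|q'\|^2_{L^2(I)}\lesssim\ep+\al^2\ep^3\lesssim\ep .
\]
So $v=(q-C\ep^{1/2})_+$ vanishes on $\{|p|\le\ep\}$ for a suitable $C$. Put $\vf_v=(v,v'/\al)$ and note that $\vf_v\cdot\vf\ge|\vf_v|^2$. On each component $J$ of $\{|p|>\ep\}$ the function $p$ has one sign, and
\[
0=\int_J(v\xi)'=\int_J\frac{\vf_v\cdot(\vf+\vg)}p .
\]
By Cauchy--Schwarz, $\int_J|\vf_v|^2/|p|\le\int_J|\vg|^2/|p|\le\ep^{-1}\int_J|\vg|^2$. Summing over $J$ gives $\|v\|^2\lesssim\ep$. The same argument applies to $-q$. \qed

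\subsection{Proof of Proposition \ref{key}}
Between the zeros of $p$ we use the energy identity multiplied by the sign of $p$, as was done in \cite{LMZZ} for the limiting equation. Near the zeros we integrate the equation directly.

\emph{Step 1. The critical layers.} Moving $\la$ by $O(\ep)$ changes $\vg$ by $O(\ep)|\va|$, where $\va=(\xi',\al\xi)$. It changes $\rho,m,\cE$ by bounded factors. So we may assume $\dist(\la,\cV)\ge\ep$.

Let $Z=Z_\pm$, $y_0\in\cC_\pm$ and $x=|y-y_0|$. There is $k\in[2,n]$ such that
\begin{equation}\label{type}
|Z(y)-Z(y_0)|\sim x^k,\qquad|Z'|\sim x^{k-1},\qquad|Z''|\lesssim x^{k-2},\qquad d_\pm\sim x,
\end{equation}
up to three quarters of the way to the next point of $\cC_\pm$. If $d_\pm\ge1/\al$, then $r_\pm|Z'|\gtrsim\al^{-n}$. If $d_\pm<1/\al$, then $|Z-\la|+r_\pm|Z'|\gtrsim\dist(\la,\cV)+d_\pm^n$. Also $|p|\sim\min_\pm|Z_\pm-\la|$. Hence
\begin{equation}\label{mlow}
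m\gtrsim\rho^n+|p|+\ep .
\end{equation}

The zeros $y_j$ of $p$ are simple, and their number is bounded. If $Z_\pm(y_j)=\la$, set
\[
d_j=d_\pm(y_j),\quad r_j=r_\pm(y_j),\quad\beta_j=|Z_\pm'(y_j)|,\quad\sigma_j=\beta_j+\al\ep,\quad I_j=\{|y-y_j|<\kappa r_j\}.
\]
Here $\kappa>0$ is small and will be fixed at the end; the implicit constants do not depend on it. The $I_j$ are disjoint, because two zeros of the same factor of $p$ are separated by a critical point, while $Z_+-Z_-=2b$.

By \eqref{type}, $\beta_jd_j\gtrsim\dist(\la,\cV)+d_j^n\gtrsim(\delta+d_j)^n\ge\ep$. Therefore $\ep\lesssim\sigma_jr_j$, and on $I_j$
\begin{equation}\label{layer}
|p|+\ep\sim\sigma_j|y-y_j|+\ep,\qquad m\sim\sigma_jr_j,\qquad\rho^{n-2}+|p''|\lesssim\sigma_j/r_j .
\end{equation}
On $\Omega=\T\setminus\bigcup_jI_j$ we have
\begin{equation}\label{out}
|p|+\ep\gtrsim\kappa m .
\end{equation}
Indeed, $|Z_\pm'|$ is comparable to $|Z'_\pm(y)|$ within distance $r_\pm(y)/2$ of $y$. If $|Z_\pm(y)-\la|$ were much smaller than $\kappa r_\pm(y)|Z_\pm'(y)|$, there would be a zero with $|y-y_j|<\kappa r_\pm(y)/2\le\kappa r_j$.

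\emph{Step 2. A Hardy inequality.} Let $\zeta$ be the continuous function that equals $\xi$ on $\Omega$ and is affine on each $I_j$. We claim that
\begin{equation}\label{hardy}
\int\rho^{n-2}|\zeta|^2+\sum_j\sigma_j\sup_{I_j}|\zeta|^2\lesssim\cQ:=\int m\big(|\zeta'|^2+\al^2|\zeta|^2\big).
\end{equation}
Fix a small $c_1>0$ depending on $u,b$, and take $\kappa<c_1$. Where $\delta+d\ge c_1/(2\al)$, we have $\rho^{n-2}\lesssim\al^2m$. Any other point lies in the first half of a segment $0\le x\le c_1/\al$ that starts at a point of $\cC$ and on which $\rho=\delta+x$. If $\eta$ vanishes at the far end of this segment, integration by parts gives
\[
\int(\delta+x)^{n-2}|\eta|^2\le4\int(\delta+x)^n|\eta'|^2 .
\]
Take for $\eta$ the product of $\zeta$ with a cutoff of slope $O(\al)$. By \eqref{mlow}, this bounds the first term in \eqref{hardy}.

For the second term, note that $\al\ep\sup|\zeta|^2\lesssim\ep\|\zeta\|_1^2\le\cQ$. Let $y_0$ be a point of $\cC_\pm$ nearest to $y_j$. Extend $I_j$ away from $y_0$, up to distance $c_1/\al$ from $y_j$, and call the resulting interval $J$. On $J$ we have $x\ge d_j/2$ and $m\gtrsim\min\{x,\al^{-1}\}x^{k-1}$. Since $k\ge2$, it follows that
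\[
\int_J\frac1m\lesssim d_j^{1-k}\sim\beta_j^{-1},\qquad\al^2\int_Jm\gtrsim\beta_j .
\]
Thus $\sup_J|\zeta|\le\min_J|\zeta|+\int_J|\zeta'|\lesssim(\cQ/\beta_j)^{1/2}$, and \eqref{hardy} follows.

\emph{Step 3. Inside a layer.} We drop the index $j$ and put $z=y-y_j$, $h=\kappa r$,
\[
B^2=\frac h\sigma\int_I|q'|^2,\qquad D=B+(\cE/\kappa)^{1/2}.
\]
Then $|q(y)-q(y_j)|\le B(\sigma|z|/h)^{1/2}$ on $I$. The interval $|z|\le\min\{h,\ep/\sigma\}$ has length $\gtrsim\kappa\ep/\sigma$. On it $|p|\lesssim\ep$, so the integral of $|q|^2$ over it is $O(\ep\cE)$. Hence
\begin{equation}\label{qsup}
\sup_I|q|\lesssim\sigma^{1/2}D .
\end{equation}
Write the first equation of \eqref{sysF} as
\[
\xi'=\frac{q(y_j)}{p+i\ep}+\frac{q-q(y_j)+g_1+i\ep\xi'}{p+i\ep}.
\]
By \eqref{layer}, the second term has $L^1(I)$ norm $\lesssim B\sigma^{-1/2}+(\ep\cE)^{1/2}(\sigma\ep)^{-1/2}\lesssim\sigma^{-1/2}D$. For the first term we use $p=p'(y_j)z+O(\sigma z^2/r)$ and the symmetry of $I$:
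\[
\Big|\int_I\frac{dy}{p+i\ep}\Big|\lesssim\int_I\frac{\ep+\sigma z^2/r}{(\sigma|z|+\ep)^2}\,dy\lesssim\frac1\sigma .
\]
Integrating $\xi'$ across $I$, and also from the nearer endpoint to $y$, we obtain
\[
|\zeta'|\lesssim\frac{D}{\sigma^{1/2}h},\qquad|\xi-\zeta|\lesssim\frac D{\sigma^{1/2}}\Big(1+\log\frac h{|z|}\Big)\qquad\text{on }I .
\]
Together with \eqref{layer} and \eqref{hardy}, this yields
\begin{equation}\label{inside}
\int_I|\xi|^2\lesssim\frac h\sigma(D^2+\cQ),\qquad\int_Im\big(|\zeta'|^2+\al^2|\zeta|^2\big)\lesssim\kappa^{-1}D^2+\kappa\cQ .
\end{equation}
Now use the second equation of \eqref{sysF}. Since $\al h\le\kappa$ and $\al\ep\le\sigma$,
\[
B^2\lesssim\frac h\sigma\Big(\al^4\sigma^2h^2\int_I|\xi|^2+\al^2\ep\cE+\frac\sigma r\cE\Big)\lesssim\kappa^4(D^2+\cQ)+\cE .
\]
For small $\kappa$ we conclude that
\begin{equation}\label{D}
D_j^2\lesssim\kappa^4\cQ+\kappa^{-1}\cE .
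\end{equation}

\emph{Step 4. Outside the layers.} By \eqref{sysF}, $(q\bar\xi)'=p|\va|^2-\vg\cdot\bar\va-F\bar\xi$. Integrate over each component of $\Omega$, on which $p$ has one sign. Using \eqref{hardy} and \eqref{qsup}, we get
\[
\int_\Omega(|p|+\ep)|\va|^2\lesssim\cE+(\cE\cQ)^{1/2}+\sum_jD_j\cQ^{1/2}.
\]
With \eqref{out}, \eqref{inside} and \eqref{D}, this gives $\cQ\lesssim\kappa\cQ+\kappa^{-2}(\cE+(\cE\cQ)^{1/2})$. Fixing $\kappa$ small, we obtain $\cQ+\sum_jD_j^2\lesssim\cE$.

The bound for $\xi$ now follows from \eqref{hardy} on $\Omega$, and from \eqref{layer} and \eqref{inside} on $I_j$. For $q$, we have $|q|^2/m\lesssim m|\zeta'|^2+|g_1|^2/\ep$ on $\Omega$, and $\int_{I_j}|q|^2/m\lesssim D_j^2$. \qed

\section{Stability and limiting absorption principle}

Theorem \ref{thm2} and the necessity of stability in Theorem \ref{thm1} rest on two propositions.

\begin{proposition}\label{short}
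Let $u,b$ be Lipschitz. For all large $\al$, all solutions and all $\tau$,
\[
\cA(X(\tau),X(\tau))\le(1+C/\al)\,\cA(X_0,X_0).
\]
\end{proposition}

\begin{proposition}\label{fixed}
Let $u,b\in C^n$ have finite order $n$. A wave number $\al$ is stable in each of the following cases:
\begin{itemize}
\item[(i)] $|u-c_0|\le b$ for some constant $c_0$;
\item[(ii)] $u,b$ are smooth, $n\le4$, and all solutions with smooth data belong to $L^2(\R\times\T)$.
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition \ref{short}}
At a given frequency $\la$, the resonances of $Z_+$ and of $Z_-$ are separated by regions where $p_\la\sim1$. We exploit this with a cutoff that depends on $\la$. Put
\[
\mu=\frac{\la-u}b,\qquad\theta=\max\{-1,\min\{1,2\mu\}\},\qquad\omega_\pm=\frac{\pm1-\theta}{Z_\pm-\la}.
\]
The numerator of $\omega_\pm$ vanishes where $|Z_\pm-\la|\le b/2$. So $\omega_\pm(y,\cdot)$ is bounded in $H^1(\R)$, uniformly in $y$. Let $R=(M-\la)X$. We have $\vw_+-\vw_-=2\theta\va+\sum_\pm(\pm1-\theta)\vw_\pm$, and by \eqref{diag}
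\[
\im\big(\vf\cdot\overline{\vw_\pm(R)}\big)=(Z_\pm-\la)\im(\vf\cdot\overline{\vw_\pm}).
\]
Hence \eqref{flux} becomes
\begin{equation}\label{action}
\im\cA(MX,X)=2\im\int\theta'q\bar\xi-\sum_\pm\im\int\omega_\pm\,\vf\cdot\overline{\vw_\pm(R)} .
\end{equation}
The first integral vanishes unless $|\la|\lesssim1$. In that case, multiply the first equation of \eqref{sys} by $\chi^2\bar\va$, where $\chi=(3/4-|\mu|)_+$, and integrate by parts. Since $p_\la\gtrsim1$ where $\chi\ne0$, we get $\|\chi\va\|\lesssim\|q\|+\|R\|_1$. As $|\theta'|\lesssim\chi$,
\begin{equation}\label{barrier}
\Big|\int\theta'q\bar\xi\Big|\lesssim\al^{-1}\big(\|q\|^2+\|q\|\|R\|_1\big).
\end{equation}

We first derive a rough bound. By \eqref{action}, \eqref{barrier}, \eqref{basic} and Proposition \ref{press},
\[
|\im\cA(MX,X)|\lesssim\al^{-1}\|X\|_1\|(M-\la)X\|_1 .
\]
Taking $\la=\re c$, we deduce for large $\al$ that $|\im c|\,\|X\|_1\lesssim\|(M-c)X\|_1$. So the spectrum is real. The Dunford integral over the boundary of the rectangle $|\re c|\le\Lambda$, $|\im c|\le(1+|\tau|)^{-1}$ then gives $\|X(\tau)\|_1\lesssim(1+|\tau|)\|X_0\|_1$. Thus
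\[
A(T):=\sup_{|\tau|\le T}\cA(X(\tau),X(\tau))=O(1+T^2).
\]

Next we bound the pressure by a time cutoff, as in \cite{BZ}. Let $\eta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Apply Proposition \ref{press} to the Fourier transform in time of $\eta(\tau/T)X(\tau)$, and integrate in $\la$. By Plancherel's theorem,
\begin{equation}\label{qT}
\int_{-T}^T\|q\|^2d\tau\lesssim\Big(\int\eta(\tau/T)^2\|X\|_1^2d\tau\Big)^{\frac12}\Big(\int\frac{\eta'(\tau/T)^2}{T^2}\|X\|_1^2d\tau\Big)^{\frac12}\lesssim A(2T).
\end{equation}

Finally let $Y_\la=\int_0^Te^{i\la\tau}X(\tau)\,d\tau$. Then $(M-\la)Y_\la=i(e^{i\la T}X(T)-X_0)$ and
\[
\cA(X(T),X(T))-\cA(X_0,X_0)=\frac1\pi\int_\R\im\cA(MY_\la,Y_\la)\,d\la .
\]
Apply \eqref{action} to $Y_\la$. By \eqref{barrier} and \eqref{qT}, the first term contributes $O(\al^{-1}A(2T))$. For the second, let $T_0\in\{0,T\}$. The $H^1$ bound on $\omega_\pm$ gives, at each $y$,
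\[
\Big|\int_\R e^{-i\la T_0}\omega_\pm\,\vf(Y_\la)\,d\la\Big|^2\lesssim\int_0^T\frac{|\vf(X(\tau))|^2}{1+|\tau-T_0|^2}\,d\tau .
\]
By \eqref{basic}, the second term therefore contributes $O(\al^{-1}A(T))$. Negative times are symmetric, so
\[
A(T)\le A(0)+C\al^{-1}A(2T).
\]
If $C/\al\le1/8$, we may iterate, because $8^{-j}A(2^jT)\to0$. This gives $A(T)\le A(0)/(1-C/\al)$. \qed

\subsection{Limiting absorption implies stability}
In this subsection and the next, $\al$ is fixed and constants may depend on it. Choose a small $d_0>0$, and choose $\vartheta$ locally constant on $\{d\le d_0\}$ with $|u-\vartheta|<b$. Let $O=\{d>d_0\}$, which meets every component of $\T\setminus\cC$, and put
\[
|X|_O=\|X\|_{L^2(O)}+\|MX\|_{L^2(O)}.
\]
The first formula in \eqref{M} bounds $\|q'\|_{L^2(O)}$ by $|X|_O$. Testing the second against a bump function in each component of $O$, we then get $\|q\|_{L^2(O)}\lesssim|X|_O$. With $G=(\pa_y^2-\al^2)^{-1}F$, direct computation gives
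\[
[X,\cJ F]=2\int\xi\bar F,\qquad\cN(X,\cJ F)=2\int(\xi(MX)-\vartheta\xi)\bar F-2\int\vartheta'\xi\,\overline{G'} .
\]
Hence, for $F\in L^2(O)$ extended by zero, and by \eqref{flux},
\begin{equation}\label{NO}
|\im\cN(MX,X)|\lesssim|X|_O^2,\qquad|\cN(X,\cJ F)|\lesssim|X|_O\|F\| .
\end{equation}
If $(M-c)X=\cJ F$ and $|c|\le\Lambda$, it follows that
\begin{equation}\label{absorb}
|X|_O^2+|\im c|\,\|\xi\|_1^2\lesssim\|\xi\|^2_{L^2(O)}+\|F\|^2 .
\end{equation}

\begin{lemma}\label{lap}
Suppose that $M$ has real spectrum and that
\begin{equation}\label{LAP}
\|L_c^{-1}F\|_{L^2(O)}\lesssim\|F\|\qquad\text{for all }F\in L^2(O),\ c\notin\R,\ |c|\le\Lambda .
\end{equation}
Then $\al$ is stable.
\end{lemma}

\begin{proof}
By \eqref{absorb}, and by the Neumann series when $|c|>\Lambda$, we have $|(M-c)^{-1}\cJ F|_O\lesssim\|F\|$ for all $c\notin\R$. Let $F\in C_c((-\infty,0);L^2(O))$, and let $Y$ solve $i\pa_\tau Y=MY+\cJ F$ with $Y=0$ for very negative $\tau$. Since the spectrum is real, $Y$ grows subexponentially. Plancherel's theorem on the lines $\im c=\ep\downarrow0$ gives $\int|Y|_O^2\,d\tau\lesssim\|F\|^2_{L^2_\tau L^2_y}$. Integrating $\frac d{d\tau}\cN(Y,Y)$ and using \eqref{NO}, we get $\|Y(0)\|_1\lesssim\|F\|_{L^2_\tau L^2_y}$.

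For a free solution $X$, we have $\frac d{d\tau}[X,Y]=2i\int\xi\bar F$. By duality,
\[
\int_{-\infty}^0\|\xi\|^2_{L^2(O)}\,d\tau\lesssim\|X_0\|_1^2 .
\]
Apply this also to $MX$ and $M^2X$, and recall that $\psi=u\xi-\xi(MX)$. We obtain $\int_{-\infty}^0|X|_O^2\,d\tau\lesssim\|X_0\|_1^2$. By \eqref{NO}, $\cN(X,X)\lesssim\|X_0\|_1^2$ for $\tau\le0$. Conjugation gives the same for $\tau\ge0$.
\end{proof}

\subsection{Proofs of Proposition \ref{fixed} and Theorem \ref{thm2}}

\begin{proof}[Proof of Proposition \ref{fixed}]
In case (i) we use the identity behind the classical criterion for spectral stability (see \cite{HT}):
\[
\im\frac{p_c}{c-c_0}=-\im c\,\Big(1+\frac{b^2-(u-c_0)^2}{|c-c_0|^2}\Big).
\]
It shows that solutions of \eqref{sturm} satisfy
\begin{equation}\label{stern}
|c-c_0|\,|\im c|\,\|\xi\|_1^2\le\Big|\int F\bar\xi\Big| .
\end{equation}
So $M$ has no non-real eigenvalue. In case (ii), a non-real eigenvalue would have a smooth eigenfunction by \eqref{sturm}, which the hypothesis excludes. Thus the spectrum is real in both cases, and it remains to prove \eqref{LAP}. As in \cite{LMZZ,WZZ}, we argue by contradiction.

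\emph{Step 1. A limiting solution.} If \eqref{LAP} fails, then after conjugation there are $c_k\to\la_0\in\R$ with $\im c_k>0$, and
\[
L_{c_k}\Phi_k=F_k,\qquad F_k\to0\text{ in }L^2(O),\qquad\|\Phi_k\|_{L^2(O)}=1 .
\]
Apply Proposition \ref{key} with
\[
\la+i\ep=c_k,\qquad\xi=\Phi_k,\qquad q=p_{c_k}\Phi_k',\qquad\vg=(p_\la-p_{c_k})(\Phi_k',\al\Phi_k).
\]
Writing $m_k$ for the weight and using \eqref{absorb}, we find
\begin{equation}\label{seq}
1+\int\frac{|p_{c_k}\Phi_k'|^2}{m_k}\lesssim\im c_k\,\|\Phi_k\|_1^2+\|F_k\|^2\lesssim1 .
\end{equation}

Let $\cD\subset\cC$ be the set of multiple zeros of $p_{\la_0}$. In each component of $\T\setminus\cD$ choose $y_1\in O$ with $p_{\la_0}(y_1)\ne0$. The equation is regular near $y_1$, so the Cauchy data $(\Phi_k,p_{c_k}\Phi_k')(y_1)$ are bounded. We may assume that they converge. By Lemma \ref{simple}, $(\Phi_k,p_{c_k}\Phi_k')$ then converges in $L^2\times C^0$ on compact subsets of $\T\setminus\cD$. The limit $\Phi$ has norm one on $O$, so its Cauchy data $V$ at $y_1$ are non-zero in at least one component.

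Fix such a component. It is either an arc $(y_-,y_+)$ or the whole circle. In the first case, \eqref{seq} and Fatou's lemma show that $|p_{\la_0}\Phi'|^2/|y-y_\pm|^2$ is integrable near $y_\pm$. By Lemma \ref{multiple}, near each end $\Phi$ is a multiple of the regular solution $\varphi_0$.

\emph{Step 2. Case {\rm(i)}.} If $\la_0\ne c_0$, then \eqref{stern} shows that the middle term in \eqref{seq} tends to zero, which is absurd. If $\la_0=c_0$, then $p_{\la_0}\ge0$ has only multiple zeros, so it is positive on our component. Integration by parts there leaves no boundary term and gives $\int p_{\la_0}(|\Phi'|^2+\al^2|\Phi|^2)=0$. This contradicts $V\ne0$.

\emph{Step 3. Case {\rm(ii)}.} Choose a smooth $F$, supported in a small interval just to the right of $y_1$, with $\int F\Phi\ne0$. Let $c=\la_0+i\ep$ and $\Psi=L_c^{-1}F$. Since
\[
(M-c)^{-1}\cJ F=i\int_0^\infty e^{ic\tau}e^{-i\tau M}\cJ F\,d\tau,
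\]
the hypothesis gives $\|\Psi\|=o(\ep^{-1/2})$ as $\ep\downarrow0$. The Cauchy data of $\Psi$ are then $o(\ep^{-1/2})$ at each point where $p_{\la_0}\ne0$.

We claim that $(p_c\Psi')(y_0)\to0$ for $y_0\in\cD$. On a small fixed interval $|x|\le x_0$, where $x=y-y_0$, we have $F=0$ and $|p_c|\sim|x|^\nu+\ep$ with $\nu\le4$. The equation gives
\[
|(p_c\Psi')(y)-(p_c\Psi')(y_0)|\lesssim|p_c(y)|\,\|\Psi\| .
\]
Dividing by $p_c$ and integrating, we find $(p_c\Psi')(y_0)\int_{-x_0}^{x_0}p_c^{-1}dx=o(\ep^{-1/2})$. On this interval $\im p_c=2\ep(u-\la_0)$ has one sign and size $\sim\ep$. Hence
\[
\Big|\int_{-x_0}^{x_0}\frac{dx}{p_c}\Big|\gtrsim\int_{-x_0}^{x_0}\frac{\ep\,dx}{x^4+\ep^2}\gtrsim\ep^{-1/2},
\]
which proves the claim.

Suppose first that the component is an arc. Near each end, replace the multiple of $\varphi_0$ that represents $\Phi$ by the same multiple of $\varphi_\ep$ from Lemma \ref{multiple}. Continue these solutions of $L_c\Phi^\ep=0$ up to $y_1$. By Lemmas \ref{simple} and \ref{multiple}, both one-sided Cauchy data of $\Phi^\ep$ at $y_1$ equal $V+O(\ep^{1/2})$. At $y_\pm$, the function $\Phi^\ep$ is bounded and $p_c(\Phi^\ep)'=0$. Integrate the identity
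\[
F\Phi^\ep=\big(\Psi\,p_c(\Phi^\ep)'-\Phi^\ep p_c\Psi'\big)'
\]
over $(y_-,y_1)$ and $(y_1,y_+)$. The terms at $y_\pm$ tend to zero by the claim. The terms at $y_1$ add up to $O(\ep^{1/2})\,o(\ep^{-1/2})$. Hence $\int F\Phi=0$, a contradiction.

If $\cD=\emptyset$, let $\Phi^\ep$ solve $L_c\Phi^\ep=0$ on $[y_1,y_1+2\pi]$ with data $V$ at $y_1$. Since $\Phi$ is periodic, Lemma \ref{simple} shows that the data at $y_1+2\pi$ are $V+O(\ep^{1/2})$. The same identity gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (1) follows from Proposition \ref{short}. For part (2) take $\vartheta=c_0$; by \eqref{flux}, $\cN$ is conserved. Part (3) follows from part (1) and Proposition \ref{fixed}(i).
\end{proof}

\section{Linear damping}

We recall two classical results.

\smallskip
\emph{Sz.-Nagy's theorem} \cite{SN}. A one-parameter group on a Hilbert space with norm at most $S$ is unitary for an inner product whose norm is equivalent to the original one, with constants $S^{-1}$ and $S$.

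\emph{Kato's theorem} (\cite{K}; see also \cite[Section XIII.7]{RS}). Let $M$ be self-adjoint with spectral measure $E$, and let $K$ be a bounded operator into a Hilbert space. Suppose that $\|KE(I)\|^2\le\gamma|I|$ for all bounded intervals $I$. Then $\int_\R\|Ke^{-i\tau M}X\|^2d\tau\le2\pi\gamma\|X\|^2$ for all $X$, and $K$ vanishes on the singular subspace of $M$.

\smallskip
If $\al$ is stable, we may therefore regard $M$ as self-adjoint on $H^1\times H^1$. In the next two proofs the constants may depend on an upper bound for $S_\al$. For an interval $I$ and $\la\in I$, we have
\begin{equation}\label{quasi}
\|(M-\la)Y\|_1\lesssim|I|\,\|Y\|_1\qquad\text{for }Y\in\operatorname{Ran}E(I).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{quasi} and Proposition \ref{press}, Kato's theorem applies to $K:X\mapsto q$. This gives the pressure estimate.

Let $X_0$ lie in the singular subspace. Then $q=0$ for all $\tau$, and \eqref{els} gives
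\[
\sum_\pm Z_\pm'\,z_\pm|_{\tau=0}\,e^{-i\tau Z_\pm}=0 .
\]
Since $Z_+\ne Z_-$ at every point, $Z_\pm'z_\pm|_{\tau=0}=0$ almost everywhere for each sign. Thus $Z_\pm$ is locally constant on the open set where the continuous function $z_\pm|_{\tau=0}$ is non-zero. If neither $Z_+$ nor $Z_-$ is constant on an interval, then $X_0=0$, and the spectrum is purely absolutely continuous. By the Riemann--Lebesgue lemma, every solution then tends to zero weakly in $H^1$, hence strongly in $L^2$.

Conversely, if $Z_\pm$ is constant on an interval and $\chi\neq0$ is a bump function supported there, then $(\chi,\mp\chi)$ is an eigenfunction with a real eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}: sufficiency]
Assume (b). Since $\|\pa_tX\|\lesssim\al\|X\|$, it suffices to show that $\int\|X\|^2d\tau\lesssim\|X_0\|^2_{n/2}$.

Let $0<|I|\le\ep\le1$, $\la\in I\cap\sigma(M)$ and $Y\in\operatorname{Ran}E(I)$. By \eqref{quasi}, \eqref{sys} and Proposition \ref{key},
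\begin{equation}\label{cluster}
\int\rho^{n-2}|Y|^2\lesssim\ep\|Y\|_1^2 .
\end{equation}
For $|I|>1$ we have trivially $\|Y\|^2\le|I|\,\|Y\|_1^2$. If $n=2$, we take $\ep=|I|$, and Kato's theorem for the embedding $H^1\subset L^2$ finishes the proof.

Let $n\in\{3,4\}$. Put $N_j=2^j\al$ and
\[
\Sigma_0=\{\dist(\cdot,\cV)>N_0^{-n}\},\qquad\Sigma_j=\{N_j^{-n}<\dist(\cdot,\cV)\le N_{j-1}^{-n}\}\quad(j\ge1).
\]
For $\la\in\Sigma_j$ we have $\rho\ge N_j^{-1}$. So by \eqref{cluster}, Kato's theorem applies to $E(\Sigma_j):H^1\to L^2$ with $\gamma\lesssim N_j^{n-2}$. The functions $e^{-i\tau M}E(\Sigma_j)X_0$ are orthogonal in $L^2_\tau L^2_y$, since their Fourier supports in time overlap only in finite sets. Also $E(\cV)=0$ by the previous proof. Therefore
\begin{equation}\label{dyadic}
\int\|X\|^2d\tau\lesssim\sum_{j\ge0}N_j^{n-2}\|E(\Sigma_j)X_0\|_1^2 .
\end{equation}
Write $X_0=\sum_{k\ge0}X^k$, where $X^k$ contains the modes $e^{ily}$ with $N_k\le(\al^2+l^2)^{1/2}<2N_k$. By \eqref{dyadic} and Young's inequality, it remains to prove
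\begin{equation}\label{jk}
N_j^{n/2-1}\|E(\Sigma_j)X^k\|_1\lesssim2^{-|j-k|/2}\|X^k\|_{n/2} .
\end{equation}
For $k\ge j$ this is clear, because $n/2-1\ge1/2$.

Let $k<j$. The set $\Sigma_j$ is a disjoint union of a bounded number of intervals of length at most $N_j^{-n}$. Using \eqref{cluster} with $\ep=N_j^{-n}$, we get
\[
\int\rho_j^{n-2}|E(\Sigma_j)Y|^2\lesssim N_j^{-n}\|Y\|_1^2,\qquad\rho_j=\min\{\al^{-1},N_j^{-1}+d\}.
\]
Let $G=|(X^k)''|+\al|(X^k)'|+\al^2|X^k|$. By Bernstein's inequality, $\|G\|\lesssim N_k^2\|X^k\|$ and $\sup G\lesssim N_k^{5/2}\|X^k\|$. For $n=3$ we use $\rho_j^{-1}\le N_j$, and for $n=4$ we use $\rho_j^{-2}\le\al^2+(N_j^{-1}+d)^{-2}$. In both cases,
\[
\int\rho_j^{2-n}G^2\lesssim N_jN_k\|X^k\|_{n/2}^2 .
\]
The operator that represents $[\cdot,\cdot]$ commutes with $M$, and hence with $E(\Sigma_j)$. Lemma \ref{forms} and Cauchy--Schwarz now give
\[
\|E(\Sigma_j)X^k\|_1\lesssim\sup_{\|Y\|_1=1}\big|[X^k,E(\Sigma_j)Y]\big|\lesssim N_j^{-n/2}(N_jN_k)^{1/2}\|X^k\|_{n/2} .
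\]
This is \eqref{jk}. We have proved \eqref{sharp}, and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}: necessity and sharpness]
Assume (a).

\emph{The field has no zero.} Suppose $b(y_0)=0$, and take smooth data with $\phi_0(y_0)=1$. By \eqref{M}, $|\phi(\tau,y_0)|=1$ for all $\tau$. By \eqref{els}, $\frac d{d\tau}\sum_\pm\|z_\pm\|_1^2\lesssim\|X\|\|X\|_1$. Since $\|X\|\in L^2_\tau$, this gives $\|X(\tau)\|_1=O(\tau^{1/2})$ as $\tau\to\infty$. But $1=|\phi(\tau,y_0)|^2\lesssim\|X\|\|X\|_1$. So $\tau\|X(\tau)\|^2$ is bounded below for large $\tau$, which contradicts (a). We may now assume $b>0$.

\emph{The order is at most $2s$.} Let $k=\min\{n,5\}$. After a translation, $Z=Z_\pm$ satisfies $Z'(0)=\dots=Z^{(k-1)}(0)=0$ for one of the signs. Put $\la=Z(0)$. Fix a non-zero $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$. For small $\ell\le1/\al$ let $\chi_\ell=\chi(\cdot/\ell)$ and $Y=(\chi_\ell,\mp\chi_\ell)$. By \eqref{M},
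\[
(M-\la)Y=(Z-\la)Y+\big(2(\al^2-\pa_y^2)^{-1}(Z'\chi_\ell)',\,0\big).
\]
Hence $\|Y\|_2\lesssim\ell^{-3/2}$ and $\|(M-\la)Y\|_2\lesssim\ell^{k-3/2}$. For a smooth solution $X$, set $\Gamma(\tau)=e^{i\la\tau}[X(\tau),Y]$. Lemma \ref{forms} gives $|\Gamma|\lesssim\ell^{-3/2}\|X\|$ and $|\Gamma'|\lesssim\ell^{k-3/2}\|X\|$. Therefore
\begin{equation}\label{lower}
|\Gamma(T)|^2\le2\int_T^\infty|\Gamma||\Gamma'|\,d\tau\lesssim\ell^{k-3}\int_T^\infty\|X\|^2d\tau .
\end{equation}
Take $X_0=Y$. Then $\Gamma(0)=\pm4\int b^{-1}(|\chi_\ell'|^2+\al^2\chi_\ell^2)+O(1)$, so $|\Gamma(0)|\gtrsim\ell^{-1}$. Thus
\[
\int\|X\|^2d\tau\gtrsim\ell^{1-k},\qquad\text{while}\qquad\|Y\|_s^2\lesssim\ell^{1-2s}.
\]
Letting $\ell\to0$ gives $k\le2s$. We show next that $k\neq5$, so that $k=n$. The same two inequalities, with $n/2$ in place of $s$, then prove the sharpness of \eqref{sharp}.

\emph{The order is at most $4$.} Suppose $k=5$ and take $X_0=\cJ b$. Then $|\Gamma(0)|=2\ell\int\chi$. For fixed $T$ we have $\Gamma(T)-\Gamma(0)=O(\ell^{7/2})$. Letting $\ell\to0$ in \eqref{lower} gives $\int_T^\infty\|X\|^2d\tau\gtrsim1$, uniformly in $T$. This contradicts (a).

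Finally, $\al$ is stable by Proposition \ref{fixed}(ii).
\end{proof}

\appendix
\section{The Sturmian equation near a zero of its coefficient}

Here $\al$ and $\la_0\in\R$ are fixed, constants may depend on them, and $u,b\in C^n$ have finite order $n$.

\begin{lemma}\label{simple}
Let $J$ be a compact interval on which $p_{\la_0}$ has only simple zeros, and let $y_1\in J$ with $p_{\la_0}(y_1)\ne0$. For $c$ near $\la_0$ with $\im c>0$, solve $L_c\Phi=F$ on $J$ with $(\Phi,p_c\Phi')(y_1)=V$. The operator
\[
\mathbb C^2\times L^2(J)\ni(V,F)\longmapsto(\Phi,p_c\Phi')\in L^2(J)\times C^0(J)
\]
is uniformly bounded and uniformly $\frac12$-H\"older continuous in $c$. The same holds for $(V,F)\mapsto\Phi(y)$ at each $y$ with $p_{\la_0}(y)\ne0$.
\end{lemma}

\begin{proof}
Let $\ep=\im c$ and
\[
W(y)=\int_{y_1}^y\frac1{p_c}=\int_{y_1}^y\frac1{2b}\Big(\frac1{Z_+-c}-\frac1{Z_--c}\Big).
\]
Differentiate in $c$, and integrate by parts once near each zero. This gives $|\pa_cW(y)|\lesssim|p_c(y)|^{-1}+|\log\ep|$. So $\pa_cW=O(\ep^{-1/2})$, both in $L^2(J)$ and at each $y$ with $p_{\la_0}(y)\ne0$. Integrating along the path $c\to c+i|c-c'|\to c'+i|c-c'|\to c'$ shows that $W$ is $\frac12$-H\"older in $c$, and hence bounded, in both senses.

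The unknowns $\Pi=p_c\Phi'$ and $\zeta=\Phi-W\Pi$ satisfy
\[
\Pi'=\al^2p_c(\zeta+W\Pi)-F,\qquad\zeta'=-W\big(\al^2p_c(\zeta+W\Pi)-F\big).
\]
The coefficients and source terms of this system are bounded and $\frac12$-H\"older in $c$ with values in $L^1(J)$. The lemma follows from Gronwall's inequality.
\end{proof}

The regular solution below is constructed as in \cite[Appendix A]{LMZZ}.

\begin{lemma}\label{multiple}
Let $y_0$ be a zero of $p_{\la_0}$ of order $k\ge2$, and let $c=\la_0+i\ep$ with $\ep\ge0$ small. On either side of $y_0$, for $x=|y-y_0|\le x_0$ with $x_0$ small, there is a uniformly bounded solution of $L_c\varphi_\ep=0$ with $\varphi_\ep(y_0)=1$ and $|\varphi_\ep'|\lesssim x$. Moreover:
\begin{enumerate}
\item a solution of $L_{\la_0}\Phi=0$ on $0<x\le x_0$ with $\int|p_{\la_0}\Phi'|^2x^{-2}dx<\infty$ is a multiple of $\varphi_0$;
\item if $k\le4$, then $|\varphi_\ep-\varphi_0|+|p_c\varphi_\ep'-p_{\la_0}\varphi_0'|\lesssim\ep^{1/2}$.
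\end{enumerate}
\end{lemma}

\begin{proof}
We use $x$ as the variable and solve
\[
\varphi_\ep(x)=1+\al^2\int_0^x\!\!\int_0^{x'}\frac{p_c(x'')}{p_c(x')}\,\varphi_\ep(x'')\,dx''dx' .
\]
Since $|p_c|\sim x^k+\ep$, the kernel is bounded. So the equation is a contraction on $C^0[0,x_0]$ for small $x_0$, and $|\varphi_\ep'|\lesssim x$. The kernel differs from its value at $\ep=0$ by $O(\ep/((x')^k+\ep))$. For $k\le4$,
\[
\int_0^{x_0}\frac{\ep x}{x^k+\ep}\,dx\lesssim\ep^{1/2}.
\]
Together with $p_c\varphi_\ep'=\al^2\int_0^xp_c\varphi_\ep$, this proves (2).

In (1), $p_{\la_0}\Phi'$ is integrable, so $|\Phi|\lesssim x^{-k}$ and $\Phi\,p_{\la_0}\varphi_0'\to0$ as $x\to0$. Hence $p_{\la_0}\Phi'$ tends to the constant Wronskian $p_{\la_0}(\Phi'\varphi_0-\Phi\varphi_0')$. The integrability hypothesis forces this constant to be zero.
\end{proof}

\end{document}
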